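\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
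\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Categorical Nielsen realization problems for surfaces of arbitrary Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan and Lai proved that on a K3 surface of Picard number one, every group of autoequivalences that is finite up to shifts fixes a Bridgeland stability condition up to the $\bC$-action. We extend this theorem to every class in the Enriques--Kodaira classification of projective surfaces, under a condition on $(-2)$-classes only. The result covers all semistable elliptic surfaces of nonzero Kodaira dimension, all surfaces of general type whose canonical model has singularities of type $A$, all toric and bielliptic surfaces, very general Enriques surfaces, and K3 surfaces whose algebraic Mukai lattice contains no $A_2$ root system.
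\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective surface. A finite group of automorphisms of $X$ preserves an ample class, and with it a stability condition. However, $\Aut(\Db(X))$ often has torsion of a less evident kind. If $C_1,\dots,C_k$ are disjoint $(-2)$-curves with $\cO_X(\sum C_j)\cong L^2$, then
$$
T_{\cO_{C_1}}\circ\cdots\circ T_{\cO_{C_k}}\circ(-\otimes L^{-1})
$$
is an involution. On the product of an elliptic curve with another curve, the fourth power of the Fourier transform of the first factor is a shift. Fan and Lai \cite{FL} asked whether a finite subgroup of $\Aut(\Db(X))/\bZ[2]$ must fix a point of $\Stab(X)/\bC$. They proved this for K3 surfaces of Picard number one \cite[Theorem~1.4]{FL}, and deduced a classification of the finite subgroups.

We answer the question for two larger classes of surfaces. Stability conditions are always numerical and satisfy the support property. We call $X$ \emph{elliptic} if $K_X\not\equiv0$ and $X$ has a relatively minimal elliptic fibration.

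\begin{defn}
A K3 surface is \emph{$A_2$-free} if its numerical Grothendieck group contains no two $(-2)$-vectors with product $1$. An Enriques surface is $A_2$-free if its K3 cover is. Any other surface is $A_2$-free if no two of its $(-2)$-curves have intersection number $1$.

A surface with $K_X\not\equiv0$ is \emph{of type $A$} if it is elliptic and its reducible fibers are non-multiple of type $\mathrm I_n$, or if it is not elliptic and its $(-2)$-curves form disjoint $A_n$-chains.
\end{defn}

\begin{thm}\label{main}
Let $X$ be a surface that is $A_2$-free or of type $A$. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every finite subgroup of $\Aut(\Db(X))/\bZ[2]$ fixes a point of $\Stab(X)/\bC$.
\item Every finite subgroup of $\Aut(\Db(X))$ fixes a point of $\Stab(X)$.
\end{enumerate}
\end{thm}

A lattice of signature $(2,1)$ has no negative plane, so K3 surfaces of Picard number one are $A_2$-free. So is a K3 surface on which every self-intersection is divisible by $4$: its $(-2)$-vectors $(r,c,s)$ have $r,s$ odd, hence even products. This includes the cover of a very general Enriques surface. The theorem also applies to bielliptic and toric surfaces, to minimal surfaces of general type whose canonical model has $A_n$-singularities, and to elliptic surfaces that are semistable or whose fibers have at most two components. The fibration need not have a section. In the $A_2$-free case $X$ may be non-minimal and may have infinitely many $(-2)$-curves.

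For K3 surfaces, the classification problem of \cite[Theorems~1.1 and~1.2]{FL} becomes a question about the Mukai lattice. Write $\Aut^+(\widetilde H(X,\bZ))$ for the group of orientation-preserving Hodge isometries.

\begin{cor}\label{cor:k3}
Let $X$ be an $A_2$-free K3 surface. Finite subgroups of $\Aut(\Db(X))/\bZ[2]$ act faithfully on $\widetilde H(X,\bZ)$. Their conjugacy classes correspond bijectively to those of the subgroups of $\Aut^+(\widetilde H(X,\bZ))$ that preserve an oriented positive plane in $\cN(X)_\bR$ orthogonal to no $(-2)$-vector of $\cN(X)$.
\end{cor}

\subsection{Methods and earlier work}

We first look for a fixed point on a subcategory $\sC\subseteq\Db(X)$ that behaves like a K3 category. When $K_X\not\equiv0$ it consists of objects supported on points and on certain $K_X$-trivial curves. A space $\cS$ of stability conditions on $\sC$ covers a hyperplane complement in a symmetric domain. We show that $\cS$ is simply connected and preserved by all autoequivalences. Nonpositive curvature then gives a fixed point, which we extend to $\Db(X)$. In type $A$, Kerckhoff's theorem \cite{Ker} replaces the curvature argument.

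Besides K3 surfaces of Picard number one, \cite{FL} treats curves, twisted abelian surfaces, twisted K3 surfaces without spherical objects, and groups of standard autoequivalences. Its main theorem rests on Bayer--Bridgeland \cite{BB}. The use of convex mass functions on a metric completion, and the deduction of simple connectivity from convexity, are due to Fan, Lee and Li \cite{FLL}. They announce a proof of convexity for all K3 surfaces, and Ouchi \cite{Ouc} reports a proposed proof that autoequivalences preserve Bridgeland's component. We do not use these announcements, and we prove the cases we need.

Autoequivalence groups in type $A$ were determined by Ishii, Ueda and Uehara \cite{IU,IUU,Ueh16,Ueh19}. The action of relative Fourier--Mukai transforms on stability conditions is studied in \cite{LM,Yos}. Stability conditions attached to contractions, as in Proposition~\ref{prop:limit}, are constructed in \cite{TX,LR,Cho}. Lemma~\ref{lem:key} is a version with real weights of Mukai's classical inequality for $\mathrm{Ext}^1$.

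We expect Theorem~\ref{main} to hold for every surface, but we do not prove this. Section~\ref{sec:mass} requires the root hyperplanes to meet orthogonally, and Section~\ref{sec:typeA} is specific to type $A$.

\subsection*{Organization of the paper}
Section~\ref{sec:setup} introduces $\cS$. Section~\ref{sec:mass} studies masses near the hyperplanes and finds fixed points in $\cS$. Section~\ref{sec:preserve} shows that autoequivalences preserve $\cS$. Section~\ref{sec:extend} passes from $\sC$ to $\Db(X)$ and completes the $A_2$-free case. Section~\ref{sec:typeA} treats type $A$.

\section{Stability conditions on K-trivial subcategories}\label{sec:setup}

This section attaches a period domain to any surface and describes a covering of a hyperplane complement in it.

\subsection{The period domain}

Write a class in the numerical Grothendieck group $\cN(X)$ as $v=(r,c,s)$, where $c=c_1$ and $s=\ch_2+r\chi(\cO_X)/2$. By Riemann--Roch,
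$$
(v,v'):=-\tfrac12\bigl(\chi(v,v')+\chi(v',v)\bigr)=cc'-rs'-r's .
$$
This form has signature $(2,\rho)$ and is preserved by autoequivalences. Let $\bD$ be the set of classes $\beta+i\omega$ with $\omega$ in the positive cone, and put
$$
Z_{\beta,\omega}=(e^{\beta+i\omega},-)=-\ch_2^\beta+\tfrac12(\omega^2-\chi(\cO_X))\,r+i\omega\cdot\ch_1^\beta .
$$
Then $\bD$ is a component of the space of oriented positive planes $P\subseteq\cN(X)_\bR$, a symmetric space of nonpositive curvature. The \emph{normalized} central charge is $Z_P=(e_1+ie_2,-)$ for an oriented orthonormal basis of $P$. Up to rotation it equals $Z_{\beta,\omega}/\sqrt{\omega^2}$.

A tangent vector at $P$ is an element $\xi\in P^\perp\otimes\bC$. Along the corresponding geodesic, $Z_t=Z_P+t(\xi,-)+O(t^2)$, and each function $|Z_t(v)|$ is convex \cite[Lemma~2.4]{FLL}. The formula $\|v\|^2=2|Z_P(v)|^2-v^2$ defines a norm. Hence there is a constant $\kappa$ such that, for all $P'$ near $P$,
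\begin{equation}\label{eq:support}
\|v\|\le \kappa\,|Z_{P'}(v)|\qquad\text{whenever }v\in\cN(X),\ v^2\ge-2,\ Z_P(v)\neq0 .
\end{equation}
By Bridgeland's deformation theorem \cite{Bri07}, a stability condition deforms over a ball whose radius depends only on its support constant.

\subsection{Objects supported on curves}

Let $\sZ$ be a set of irreducible curves $C$ with $K_X\cdot C=0$. Each is a $(-2)$-curve or has $C^2\ge0$. Let $\sC=\sC_\sZ$ be the category of objects supported on finite unions of points and curves of $\sZ$. On $\sC$ we have $\chi=-(\ ,\ )$. Let $B=B_\sZ$ be the group generated by the twists $T_{\cO_C(n)}$ for $(-2)$-curves $C\in\sZ$. Let $\Delta$ be the $B$-orbit of the classes $[\cO_C(n)]$, and put $\bD^\circ=\bD\setminus\bigcup_{\delta\in\Delta}\delta^\perp$. The \emph{walls} $\omega\cdot c_1(\delta)=0$ are locally finite in $\bD$.

Consider pairs $(P,\tau)$, where $P\in\bD$ and $\tau$ is a $\bC$-orbit of stability conditions on $\sC$ with central charge proportional to $Z_P$. If $\omega\cdot C>0$ for all $C\in\sZ$, slope stability on $\Coh(X)\cap\sC$ gives such a pair. Indeed, it is invariant under $-\otimes K_X$, so stable sheaves have $v^2\ge-2$ by Serre duality, and \eqref{eq:support} gives the support property. Let $U$ be the set of these pairs, and let $\cS$ be the connected component containing $U$. All slicings in $\cS$ are invariant under $-\otimes K_X$, so all their stable objects have $v^2\geq-2$.

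\begin{lemma}\label{lem:chambers}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If all $\cO_x$ are stable of phase $1$ for a stability condition on $\sC$, then its heart is $\Coh(X)\cap\sC$.
\item We have $\cS=B\cdot\overline U$, and $\cS\to\bD^\circ$ is a covering map.
\item Over a small ball around $P\in\bD$, every stable class $v$ with $Z_P(v)=0$ lies in $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A$ be stable of phase in $(0,1]$ and not a skyscraper sheaf. By Serre duality, $\Hom^i(A,\cO_x)=0$ for $i\neq0,1$. So $A$ is a complex of vector bundles in degrees $-1,0$ with torsion cohomology, hence a sheaf. An inclusion of hearts is an equality.

(2), (3) At a point $P$ on the boundary of the image of $U$, the curves of $\sZ$ orthogonal to $\omega$ form an ADE configuration. A slope-stable sheaf with $Z_P(v)=0$ is supported on it and has $v^2=-2$, so $v\in\Delta$. By \eqref{eq:support}, the family $U$ extends to all boundary points in $\bD^\circ$.

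Suppose only one curve $C$ is orthogonal to $\omega$. If $\beta\cdot C\in\bZ$, then some $\cO_C(n)$ has central charge zero and no extension exists. Otherwise put $n=\lfloor\beta\cdot C\rfloor$, $S=\cO_C(n)$ and $S'=\cO_C(n-1)[1]$. Stable objects remain stable at nearby points of $U$. Hence $S,S'$ are the only stable objects of phase $1$ with $|Z_{\beta,\omega}|<1$. For $x\notin C$, the sheaf $\cO_x=T_S\cO_x$ is stable. For $x\in C$ there are nonsplit triangles
\begin{equation}\label{eq:wall}
S\to\cO_x\to S',\qquad S'\to T_S\cO_x\to S .
\end{equation}
So all $T_S\cO_x$ are stable across the wall, and by (1) that side belongs to $T_SU$.

Following paths that cross one wall at a time gives $\cS=B\cdot\overline U$, and (3) follows from the first paragraph. The image of $\cS$ is open and misses the general point of each $\delta^\perp$, so it lies in $\bD^\circ$. By (3) and \eqref{eq:support}, the support constants are locally uniform over $\bD^\circ$, which gives the covering property.
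\end{proof}

\subsection{The orthogonal setting}\label{sec:setting}

Until the end of Section~\ref{sec:mass} we work in one of two settings.
\begin{itemize}
\item $\sC=\sC_\sZ$, and no two $(-2)$-curves of $\sZ$ have intersection number $1$.
\item $X$ is an $A_2$-free K3 surface, $\sC=\Db(X)$, $\Delta$ is the set of all $(-2)$-vectors, and $\cS=\Stab^\dag_{\mathrm{red}}(X)/\bC$. Again $\cS\to\bD^\circ$ is a covering \cite[Theorem~1.1]{Bri08}.
\end{itemize}
In both, the elements of $\Delta$ orthogonal to a given $P\in\bD$ are $\pm\delta_1,\dots,\pm\delta_k$, with the $\delta_j$ pairwise orthogonal.

\begin{lemma}\label{lem:light}
At every point of $\cS$ over a small ball around $P$ there is a stable spherical object $S_j$ of class $\delta_j$, and $\Hom^*(S_j,S_l)=0$ for $j\neq l$. Every stable object other than a shift of some $S_j$ satisfies \eqref{eq:support}.
\end{lemma}

\begin{proof}
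A semistable object of class $\delta_j$ exists. In the first setting it is a $B$-translate of a shifted $\cO_C(n)$. In the second, use \cite[Theorem~6.8]{BM}. Its stable factors have small mass, so their classes are among the $\pm\delta_l$, and they have the same phase. Hence there is only one factor. Two stable objects of class $\delta_j$ and equal phase have $\chi=2$, so they are isomorphic. Finally, winding around $\delta_j^\perp$ makes the phases of $S_j$ and $S_l$ equal. Then $\chi(S_j,S_l)=0$ forces $\Hom^*(S_j,S_l)=0$.
\end{proof}

\section{Masses near the root hyperplanes}\label{sec:mass}

Let $\widehat\cS$ be the metric completion of the universal cover of $\cS$. The hyperplanes are locally finite, totally geodesic of real codimension two, and meet orthogonally. By Allcock's theorem on such arrangements in Hadamard manifolds \cite{All}, $\widehat\cS$ is CAT(0). We study the mass $m_E$ of an object $E\in\sC$, computed with normalized central charges, as a function on this space.

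\subsection{Limit slicings}

Fix $p\in\widehat\cS$ over $P$, and choose the bases $e_1,e_2$ smoothly near $P$. The functions $Z(\delta_j)=t_je^{i\pi\psi_j}$ are part of a coordinate system. Near $p$, the universal cover is parametrized by $t_j>0$, the phases $\psi_j\in\bR$ of the $S_j$, and the remaining coordinates. Let $\mathcal V$ be the parameter space in which $t_j=0$ is also allowed.

\begin{lemma}\label{lem:limit}
The slicings extend to a locally Lipschitz family $\sP_b$, $b\in\mathcal V$. An object of $\sP_b(\phi)$ has central charge in $\bR_{\ge0}e^{i\pi\phi}$, and the charge vanishes only for sums of shifts of the $S_j$. The mass $m_E$ extends to a lower semicontinuous function on $\widehat\cS$. If $A_1,\dots,A_N$ are the Harder--Narasimhan factors of $E$ at $b$, and $b'$ is at small distance $\varepsilon$ from $b$, then
\begin{equation}\label{eq:mass}
\sum|Z_{b'}(A_i)|\le m_E(b')\le(1+O(\varepsilon^2))\sum|Z_{b'}(A_i)| .
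\end{equation}
\end{lemma}

\begin{proof}
Call a stable object \emph{heavy} if it is not a shift of an $S_j$. By \eqref{eq:support}, heavy objects have mass bounded below, and their phases and log-masses vary at a rate bounded by a multiple of the speed in $\bD$. The phase of $S_j$ is $\psi_j$. Hence the slicings vary in a Lipschitz manner. Moreover, along a path on which no $t_j$ increases,
\begin{equation}\label{eq:growth}
\log m_E\text{ increases by at most a constant times the length of the path in }\bD .
\end{equation}

Let $\sP_b(\phi)$ consist of the objects whose largest and smallest phases tend to $\phi$ as we approach $b$ along a segment with $\psi$ constant. By \eqref{eq:growth}, $E$ has a bounded number of distinct phases along this segment. Choose a sequence along which these phases converge, and group the factors according to their limits. The gaps between groups eventually exceed the remaining variation of the slicing. So the grouped filtration becomes constant, and it is the Harder--Narasimhan filtration for $\sP_b$. A semistable object of charge zero has mass tending to zero, so it has no heavy factor.

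At $b'$, the $A_i$ have phases in disjoint intervals of length $O(\varepsilon)$, which gives \eqref{eq:mass}. In particular $m_E$ does not depend on $\psi_j$ where $t_j=0$, so it descends to $\widehat\cS$. Lower semicontinuity follows from \eqref{eq:growth}.
\end{proof}

Write $\sP_\psi$, for $\psi\in\bR^k$, for the slicings over $p$, and $E^\psi_{>\theta}$ for the truncations of $E$. A factor of $E$ is \emph{massless} if its central charge is zero, and \emph{massive} otherwise.

\begin{lemma}\label{lem:simple}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\theta<\psi_j<\theta+1$, then $S_j$ is simple in $\sP_\psi(\theta,\theta+1]$.
\item If $0\le\psi'_l-\psi_l\le\frac14$ for all $l$, then there is a natural map $E^\psi_{>\theta}\to E^{\psi'}_{>\theta}$. Its cone is a sum of objects $S_l[n]$ with $\psi_l+n\le\theta<\psi_l'+n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A subobject $A$ has $\im(e^{-i\pi\theta}Z_P(A))=0$ and phases in $(\theta,\psi_j]$. So its factors are massless, and $A$ is $0$ or $S_j$.

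(2) The rates in the previous proof give $\sP_\psi(>\theta)\subseteq\sP_{\psi'}(>\theta)\subseteq\sP_\psi(>\theta-\frac14)$. The cone therefore lies in $\sP_\psi(\theta-\frac14,\theta]\cap\sP_{\psi'}(\theta,\theta+\frac14]$, so its central charge is zero.
\end{proof}

If $E$ has $\sP_\psi$-factors $A_i$ of phases $\phi_i$, put
$$
w=\sum e^{-i\pi\phi_i}[A_i],\qquad c_j=e^{-i\pi\psi_j}\chi(S_j,\overline w),\qquad h_j(\psi)=\re c_j .
$$
Then $Z_P(w)=m_E(p)$. By Lemma~\ref{lem:simple}, the class $w$ is independent of $\psi$ modulo the $\delta_j$.

A geodesic ray $\gamma$ from $p$ initially lifts a geodesic of $\bD$. Its direction is $\xi=\xi_0-\frac12\sum a_je^{i\pi\psi_j}\delta_j$, where $a_j\geq0$ and $\xi_0$ is orthogonal to $P$ and to the $\delta_j$. By \eqref{eq:mass}, $m_E$ is continuous along $\gamma$, with initial derivative
\begin{equation}\label{eq:derivative}
\re(\xi,w)=\re(\xi_0,w)+\tfrac12\sum a_jh_j(\psi).
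\end{equation}
Since each $|Z_t(A_i)|$ is convex, $m_E(\gamma(t))$ lies above this tangent line for small $t$.

\subsection{Real degrees of morphisms}

Represent objects by complexes of injectives, filtered so as to induce their $\sP_\psi$-filtrations. In $\RHom(E,F)$, a component of cohomological degree $n$ from a piece of phase $\phi$ to a piece of phase $\phi'$ is given the \emph{degree} $d=n+\phi'-\phi$. The degree of a cochain is the least degree of its components. Composition is superadditive in degree, and the differential $\partial$ raises degrees by at least $1$.

The cohomology of the associated graded complex is the sum of the spaces $\Hom^*(A,A')$ over the factors of $E$ and $F$. By stability and Serre duality it lies in degrees $0\le d\le2$. By the normal form for filtered complexes of vector spaces, it has a basis consisting of
\begin{itemize}
\item \emph{legs}, which survive to a basis of $\Hom^*(E,F)$;
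\item \emph{bars}, which are pairs cancelled by a differential of the spectral sequence. Their degrees are $x$ and $y+1$ for some $0\le x<y\le1$. We record a bar as the interval $[x,y]$.
\end{itemize}
Serre duality relates the data of $\RHom(E,F)$ and $\RHom(F,E\otimes K_X)$ by $d\mapsto2-d$. Summing over such bases gives
\begin{equation}\label{eq:sums}
c_j=\sum_{\RHom(S_j,E)}e^{i\pi d},\qquad\qquad\chi(w,\overline w)=\sum_{\RHom(E,E)}\cos\pi d .
\end{equation}
A bar contributes $\cos\pi x-\cos\pi y>0$ to the real part.

\begin{lemma}\label{lem:positions}
There are \emph{positions} $q_1\le\dots\le q_N$ in $[-\infty,\infty]$, independent of $\psi$, such that the legs of $\RHom(S_j,E)$ have degrees $\min(2,\max(0,q_i-\psi_j))$. At most half of the positions are $-\infty$, and at most half are $+\infty$.
\end{lemma}

\begin{proof}
The degrees are the numbers $\theta-\psi_j$ at which the images
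$$
F^\theta=\operatorname{im}\bigl(\Hom(S_j,(E[n])^\psi_{>\theta})\to\Hom(S_j,E[n])\bigr),\qquad n\in\bZ,
$$
jump. The image is everything for $\theta<\psi_j$ and zero for $\theta\ge\psi_j+2$. As long as $\psi_j\le\theta<\psi_j+2$, it does not depend on $\psi$. Indeed, in this range the cone in Lemma~\ref{lem:simple}(2) involves only $S_j[1]$ and shifts of the other $S_l$, and these receive no map from $S_j$. We obtain one decreasing filtration indexed by all real $\theta$, and the $q_i$ are its jumps.

Let $n_d(E)$ be the number of legs of degree $d$. The phases of the massive factors of $E$ do not depend on $\psi$. Choose $\theta$ below them and put $E'=E^\psi_{\le\theta}$. All factors of $E'$ are massless, so $n_0(E')=n_2(E')$. Classes of degree $2$ lift to $E$, since the obstruction has degree greater than $2$. Thus $n_2(E')\le n_2(E)$. For $\psi_j\ll0$, a class of degree $0$ is detected in $(E[n])^\psi_{\le\psi_j}=(E'[n])^\psi_{\le\psi_j}$, so $n_0(E)\le n_0(E')$. Hence $n_0(E)\le n_2(E)$ for $\psi_j\ll0$. This is the assertion about $-\infty$, and the other one is dual.
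\end{proof}

\subsection{Convexity and fixed points}

\begin{prop}\label{prop:convex}
For every $E\in\sC$, the function $m_E$ is convex on $\widehat\cS$.
\end{prop}

\begin{proof}
The tangent cone at $p$ is the product of a Euclidean space and $k$ cones of infinite angle. The two halves of a geodesic through $p$ therefore have opposite vectors $\xi_0$ and the same numbers $a_j$, and they satisfy $|\psi_j-\psi_j'|\ge1$ whenever $a_j>0$.

Let $g(t)=\cos\pi t$ on $[0,2]$ and $g(t)=1$ elsewhere. Then $g(t)+g(t')\ge0$ for $|t-t'|\ge1$. Discarding the bars in \eqref{eq:sums}, we get
$$
h_j(\psi)+h_j(\psi')\ge\sum_i\bigl(g(q_i-\psi_j)+g(q_i-\psi_j')\bigr)\ge0 .
$$
So the two derivatives \eqref{eq:derivative} have nonnegative sum. Along the geodesic, $m_E$ is thus continuous and has a local supporting line at every point.
\end{proof}

\begin{thm}\label{thm:fixed}
The space $\cS$ is simply connected. Every finite subgroup $G\subseteq\Aut(\Db(X))/\bZ[2]$ preserving $\sC$ and $\cS$ has a fixed point in $\cS$.
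\end{thm}

\begin{proof}
For the first statement we follow \cite{FLL}. Choose $p$ with $k$ maximal, and let $E=\bigoplus S_j$. The locus $L=\bigcap\delta_j^\perp$ is contractible and meets no other hyperplane, so its preimage in $\widehat\cS$ is a disjoint union of copies of $L$. The zero set of $m_E$ is convex, contains $p$, and lies over $L$. Hence it lies in one copy.

The group $\pi_1(\cS)$ preserves $m_E$, so it fixes $p$. It therefore acts near $p$ by translations $\psi\mapsto\psi+2n$ with $n\in\bZ^k$, and $\sP_{\psi+2n}$ is a shift of $\sP_\psi$. This shift is zero because massive phases do not depend on $\psi$. Comparing the phases of the $S_j$ gives $n=0$.

Thus $G$ acts isometrically on the complete CAT(0) space $\widehat\cS$, and it fixes some point $p$. If $p\notin\cS$, consider the rays from $p$ with $\xi_0=0$ and all $a_j=1$. They are parametrized by $\psi\in\bR^k$, on which $G$ acts affinely. So one of them is fixed, and it enters $\cS$.
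\end{proof}

\subsection{An inequality for point-like objects}

Call $E=E_1\oplus\dots\oplus E_n\in\sC$ \emph{point-like} if the $E_i$ are the images of distinct skyscraper sheaves under an equivalence $\Db(X')\to\Db(X)$. The class of $E_i$ is nonzero and isotropic, so $E_i$ always has a massive factor.

\begin{lemma}\label{lem:key}
Let $E$ be point-like and $p\in\widehat\cS$. For some $\psi$,
\begin{equation}\label{eq:key}
\chi(w,\overline w)-\tfrac12\sum|c_j|^2\ \ge\ -\tfrac12\sum\min(h_j,0)^2 .
\end{equation}
Suppose that both sides vanish for every $\psi$. If $k=0$, then each $E_i$ is semistable at $p$. If $k=1$, then each $E_i$ is $\sP_\psi$-semistable for all $\psi$ in a closed interval of length one.
\end{lemma}

\begin{proof}
\emph{Choice of $\psi$.} Fix $j$. Pair the smallest position with the largest as long as they differ by at least $1$, and repeat. By Lemma~\ref{lem:positions}, the unpaired positions are finite, and they span an interval of length less than $1$. If there are any, the sum of the corresponding $e^{i\pi q}$ is a positive multiple of $e^{i\pi q_*}$ for some $q_*$ in that interval. If there are none, take any real $q_*$ strictly between the two members of every pair. Put $\psi_j=q_*-1$.

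A pair of legs now has degrees $x$ and $y+1$ with $0\le x\le y\le1$. We treat it as an additional bar. Let $I_a=[x_a,y_a]$ run over all the bars of $\RHom(S_j,E)$, including these. Then
$$
c_j=f_j+\ell_j,\qquad f_j=\sum_a(e^{i\pi x_a}-e^{i\pi y_a}),\qquad\ell_j\le0,
$$
and $\ell_j=0$ only if all legs are paired. Consequently
\begin{equation}\label{eq:cf}
|c_j|^2=|f_j|^2+2\ell_jh_j-\ell_j^2\le|f_j|^2+\min(h_j,0)^2 .
\end{equation}

\emph{Counting in $\RHom(E,E)$.} For $0<s<1$, let $R(s)$ be the number of bars of $\RHom(E,E)$ with $x<s<y$, plus the number of its legs of degree less than $s$. There are $4n$ legs. Since $E\cong E\otimes K_X$, their degrees are symmetric under $d\mapsto2-d$. The identities of the $E_i$ give $n$ legs of degree $0$, and hence $n$ of degree $2$. So \eqref{eq:sums} reads
\begin{equation}\label{eq:R}
\chi(w,\overline w)=\pi\int_0^1(R(s)-n)\sin\pi s\,ds+\eta,
\end{equation}
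where $\eta\geq0$ is the sum of $1+\cos\pi d$ over the remaining legs with $d>1$. Say that a cochain $z$ \emph{counts at $s$} if $\deg z<s$ and $\deg\partial z>s+1$. In the normal form, its leading term is a combination of the basis vectors counted by $R(s)$. So $R(s)$ bounds the size of any family of such cochains with independent leading terms.

Each $I_a$ gives a cochain $u_a\in\RHom(S_j,E)$ and, by duality, a cochain $u_a^*\in\RHom(E,S_j)$, with
$$
\deg u_a=x_a,\quad\deg\partial u_a\ge y_a+1,\qquad\deg u_a^*=1-y_a,\quad\deg\partial u_a^*\ge2-x_a .
$$
For additional bars these are cocycles. By the Leibniz rule, $u_au_b^*$ counts at $s=1-t$ whenever
\begin{equation}\label{eq:range}
\max(0,\;x_b-x_a,\;y_b-y_a)<t<y_b-x_a .
\end{equation}

The products of degree less than $1$, taken over all $j$, have independent leading terms. To see this, let $A,A'$ be shifted factors of $E$ whose phases differ by less than $1$. They lie in a heart in which the shifts $S$ of the $S_j$ with intermediate phase are simple, by Lemma~\ref{lem:simple}. The map $A\to\bigoplus S\otimes\Hom(A,S)^*$ is then surjective, and $\bigoplus S\otimes\Hom(S,A')\to A'$ is injective. So composition through these objects is injective.

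The identity of a massive factor does not factor through a massless object. The identities of the $E_i$ can therefore be added to our family. Thus $R(1-t)-n$ is at least the number of triples $(j,a,b)$ satisfying \eqref{eq:range}.

\emph{Comparison.} Let $o_{ab}(t)$ be the length of $I_b\cap(I_a+t)$. For $t>0$, its derivative is $-1$ on the range \eqref{eq:range} and is nonnegative elsewhere. Since $f_j=-i\pi\sum_a\int_{I_a}e^{i\pi t}dt$,
$$
\tfrac12|f_j|^2=\pi^2\sum_{a,b}\int_0^1o_{ab}(t)\cos\pi t\,dt=-\pi\sum_{a,b}\int_0^1o_{ab}'(t)\sin\pi t\,dt .
$$
By \eqref{eq:R} we get $\chi(w,\overline w)\ge\frac12\sum|f_j|^2+\eta$. Together with \eqref{eq:cf}, this proves \eqref{eq:key}.

\emph{Equality.} The projections onto the massive pieces of the $E_i$ all count at small $s$, and they are independent of the products. So equality forces each $E_i$ to have only one massive factor. This settles the case $k=0$.

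For $k=1$, equality also gives $\ell_1=\eta=0$. An additional bar with $x_a<y_a$ would produce an extra leg $u_au_a^*$ of degree less than $1$, contradicting $\eta=0$. So either there are no legs, or all positions equal $q$ or $q+1$ for some real $q$. In the first case choose any $q$. For $q-1<\psi<q$, no leg has degree $0$ or $2$. Then the top and bottom factors of $E_i$ are massive, so $E_i$ is semistable. The endpoints follow by continuity.
\end{proof}

\begin{prop}\label{prop:inf}
If $E$ is point-like, then $\inf_{\cS}m_E=0$.
\end{prop}

\begin{proof}
Otherwise $\log m_E$ is lower semicontinuous and bounded below on the complete space $\widehat\cS$. For $\varepsilon>0$, Ekeland's variational principle gives a point $p$ at which every derivative \eqref{eq:derivative} is at least $-\varepsilon m\|\xi\|$, where $m=m_E(p)$.

Write $w=w_P+w_0+w_\delta$ according to the decomposition into $P$, the orthogonal complement of $P$ and the $\delta_j$, and the span of the $\delta_j$. Then $\|w_0\|=O(\varepsilon m)$, and $h_j\ge-O(\varepsilon m)$ for all $\psi$. Also $(w_P,\overline w_P)\ge m^2/2$, because $Z_P(w)=m$. The left side of \eqref{eq:key} equals $\|w_0\|^2-(w_P,\overline w_P)$. Hence $m^2/2\le O(\varepsilon^2m^2)$, which is false for small $\varepsilon$.
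\end{proof}

\section{The action of autoequivalences}\label{sec:preserve}

We now turn the mass estimate into information about $\Aut(\Db(X))$.

\subsection{Straightening point-like objects}

\begin{prop}\label{prop:points}
In the first setting of Section~\ref{sec:setting}, let $E=\bigoplus E_i$ be point-like with $[E_i]=\pm[\cO_x]$. Then there is $b\in B$ such that every $b(E_i)$ is a shifted skyscraper sheaf.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:inf} and Lemma~\ref{lem:chambers}, we may assume that $m_E<1/5$ at a point of $U$. Each curve $\Gamma$ in the support of $E$ then has $\omega\cdot\Gamma<\sqrt{\omega^2}/5$. By the Hodge index theorem, a sum of at most five such curves has nonpositive square. It follows that a connected component $Y$ of the support is a point, an irreducible curve of square $0$ or $-2$, or a pair of $(-2)$-curves with intersection number $2$.

We treat the components separately, taking for $\sZ$ the curves in $Y$. If $Y$ is irreducible of square $0$, then $\chi=0$ on $\sC$. By Lemma~\ref{lem:key} each $E_i$ is a shifted sheaf, and we are done.

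Otherwise let $C\subseteq Y$ be a $(-2)$-curve and $\delta=[\cO_C]$. Normalize $Z(\cO_x)=-1$. If $Y$ is reducible, restrict to the locus $Z(\cO_Y)=i$. The central charge on $\sC$ is then determined by $z=Z(\delta)$. This parameter ranges over $\bC\setminus\Lambda$, where $\Lambda$ is $\bZ$ for irreducible $Y$ and $\bZ[i]$ for reducible $Y$. Let $\mu$ be the mass of $E$ in this normalization.

We claim that $\mu$ attains its infimum on the corresponding locus in $\widehat\cS$. Take a minimizing sequence $\tau_\nu$ off the walls. The group $B$ acts on the $z$-plane through point reflections in $\Lambda$. If $Y$ is irreducible, then $|\im z|\le\mu$, unless a $B$-translate of $E$ has finite support, in which case we are done. So after translating each pair $(\tau_\nu,E)$ by $B$ and passing to a subsequence, the parameters converge to some $z_0$. Lift the segments joining them to $z_0$. By \eqref{eq:growth}, the masses at the endpoints still tend to the infimum. These masses are sums of absolute values of elements of $\Lambda\cup(z_0+\Lambda)$, so only finitely many values occur. This proves the claim.

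The Euler form has rank one on $\sC$, so $\chi(w,\overline w)=\frac12|\chi(\delta,w)|^2$. If the minimum lies in $\cS$, varying $z$ gives $\chi(\delta,w)=0$, and the $E_i$ are semistable by Lemma~\ref{lem:key}. If it lies over $\delta'^\perp$ for some $\delta'\in\Delta$, then $h_1\ge0$, and both sides of \eqref{eq:key} vanish for every $\psi$. So the $E_i$ are $\sP_\psi$-semistable for some integer $\psi$, and they have integer phases. Move a little in the direction $\psi$. The function $\im Z$ is unchanged and integer valued, so the phases of the factors remain integers. Thus the $E_i$ are semistable at a point of $\cS$ in this case too.

Translate this point into $\overline U$. If it lies in $U$, we are done. Otherwise each $E_i$ is, up to shift, either stable or a nonsplit extension of the objects $S,S'$ in \eqref{eq:wall}. There are nonzero maps between extensions taken in opposite orders. As the $E_i$ are orthogonal, only one order occurs. So all $E_i$ are stable on one side of the wall, and this side is a $B$-translate of $U$.
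\end{proof}

\begin{cor}\label{cor:generation}
Suppose that no two $(-2)$-curves of $X$ have intersection number $1$. Let $\Phi\colon\Db(X')\to\Db(X)$ be an equivalence sending some skyscraper sheaf to a shifted one. Then $X'\cong X$, and $\Phi$ is a composition of standard autoequivalences and twists $T_{\cO_C(n)}^{\pm1}$.
\end{cor}

\begin{proof}
Let $V'\subseteq X'$ and $V\subseteq X$ be the nonempty open sets of points that $\Phi$ and $\Phi^{-1}$ send to shifted points. For $x\notin V'$, the support of $\Phi(\cO_x)$ is connected, misses $V$, and is not a point \cite[Lemma~4.5]{Huy}. So it is a curve. Its components are $K_X$-trivial, because $\Phi(\cO_x)\otimes K_X\cong\Phi(\cO_x)$. If $y$ lies on this curve, then $x$ lies on the support of $\Phi^{-1}(\cO_y)$. Hence $X'\setminus V'$ is a union of curves.

Choose a point $x_i$ on each of them. Apply Proposition~\ref{prop:points} to $\bigoplus\Phi(\cO_{x_i})$, with $\sZ$ the set of $K_X$-trivial curves in $X\setminus V$. The open set attached to $b\Phi$ contains $V'$ and all the $x_i$. Its complement is again a union of curves, so it is empty. Now apply \cite[Corollary~5.23]{Huy}.
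\end{proof}

\subsection{Preservation of the component}

From now on, when $K_X\not\equiv0$, we let $\sZ$ be the set of all fiber components if $X$ is elliptic, and the set of all $(-2)$-curves otherwise.

\begin{prop}\label{prop:preserve}
Let $X$ be $A_2$-free, and suppose that $K_X\not\equiv0$ or that $X$ is a K3 surface. Then every autoequivalence $\Phi$ preserves $\sC$ and $\cS$.
\end{prop}

\begin{proof}
Standard autoequivalences and the twists $T_{\cO_C(n)}$ preserve $\cS$. This follows from Lemma~\ref{lem:chambers}, and for K3 surfaces from \cite{Bri08,Har}.

\emph{The non-elliptic case with $K_X\not\equiv0$.} By the trichotomy of \cite{Ueh19}, $\Phi$ sends a general point to a shifted point. So Corollary~\ref{cor:generation} applies.

\emph{The elliptic case.} A nonzero multiple of $K_X$ is the pullback of an ample divisor on the base. So an object $E$ lies in $\sC$ exactly when some nonzero section of a power $K_X^m$ induces the zero map $E\to E\otimes K_X^m$. This condition is invariant under equivalences.

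Each $\Phi(\cO_x)$ has connected support, so it lies in one fiber, and for some $x$ this fiber $F$ is smooth. Lemma~\ref{lem:key} with $\sZ=\{F\}$ shows that $\Phi(\cO_x)$ is a shifted sheaf. Being simple, it is a point or a stable bundle on $F$. In the first case we apply Corollary~\ref{cor:generation}.

In the second case, its class pairs to $\pm1$ with that of $\Phi(\cO_X)$. By \cite[Theorem~5.3]{Bri98}, the stable fiber sheaves of this class, for a suitable polarization, have a fine moduli space $J$, which yields an equivalence $\Psi\colon\Db(J)\to\Db(X)$. Apply Corollary~\ref{cor:generation} to $\Phi^{-1}\Psi$. Then $J\cong X$, and it suffices to show that $\Psi$ preserves $\cS$. If $\tau\in U$ is given by the polarization, all points are $\Psi^{-1}\tau$-stable of the same phase. By Lemma~\ref{lem:chambers}(1), $\Psi^{-1}\tau$ is slope stability. Its class $\omega$ has $\omega^2>0$ and is positive on fiber components, so $\Psi^{-1}\tau\in U$.

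\emph{The K3 case.} Every orientation-preserving Hodge isometry is induced by an autoequivalence preserving $\cS$ \cite{Har}. By \cite{HMS}, we may thus assume that $E=\Phi(\cO_x)$ has class $[\cO_x]$. Choose a general point of $\cS$ with $m_E<\varepsilon$. Then $\omega^2>\varepsilon^{-2}$. After applying twists along $(-2)$-curves and a deck transformation, this point is the geometric stability condition $\sigma_{\beta,\omega}$ with $\omega$ ample.

A stable object $A$ of mass less than $\varepsilon$ has rank zero, since
$$
|r|\le\|[A]\|\cdot\|[\cO_x]\|\le2\varepsilon\sqrt{1+\varepsilon^2}<1 .
$$
Replace $\omega$ by $t\omega$ with $t\ge1$. This does not increase the normalized charges of classes of rank zero, and it preserves the order of their phases. So $A$ stays stable for all $t$. Assume that $A$ has phase in $(0,1]$. If the phase is $1$, then $A$ is a point \cite[Lemma~10.1]{Bri08}. Otherwise its phase tends to $1/2$, while that of a nonzero subobject $H^{-1}(A)[1]$ would tend to $1$. Hence $A$ is a torsion sheaf.

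So $E$ is supported in dimension at most one. We conclude by Proposition~\ref{prop:points} and Corollary~\ref{cor:generation}.
\end{proof}

\section{The realization problems for $A_2$-free surfaces}\label{sec:extend}

When $K_X\not\equiv0$, a point of $\cS$ only gives a stability condition on $\sC$. We extend a suitable fixed point to $\Db(X)$. This step does not use $A_2$-freeness.

\subsection{Stability conditions at a contraction}

For ample $\omega$ and $\alpha>0$, let $\sigma_{\beta,\omega,\alpha}$ be the usual stability condition on the tilt of $\Coh(X)$, with central charge $-\ch_2^\beta+\alpha r+i\omega\cdot\ch_1^\beta$; see \cite[\S6]{MS}. We omit $\alpha$ when it equals $\frac12(\omega^2-\chi(\cO_X))$.

Let $C_1,\dots,C_k$ be an ADE configuration, possibly disconnected or empty. Call $\omega_0$ \emph{adapted} if $\omega_0\cdot C_j=0$ for all $j$ and $\omega_0-\sum a_jC_j$ is ample for some $a_j\ge0$. Such a class is nef, and it vanishes on no other curve. Call an object \emph{contracted} if it is supported on $\bigcup C_j$.

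\begin{prop}\label{prop:limit}
Let $\omega_0$ be adapted, with $\beta+i\omega_0\in\bD^\circ$ and $\omega_0^2>\chi(\cO_X)$. As the ample class $\omega$ tends to $\omega_0$, the $\sigma_{\beta,\omega}$ converge to a point $\sigma_{\beta,\omega_0}\in\Stab(X)$. For some $M>0$, each of its stable objects is contracted or satisfies
$$
Q:=c_1^2-2r\,\ch_2+M(\omega_0\cdot\ch_1^\beta)^2\ge0 .
$$
\end{prop}

\begin{proof}
Pull back a sufficiently ample divisor from the contraction of the $C_j$ to get $H$, with $H$ and $H-K_X$ base point free. A slope-stable sheaf $A$ of dimension one and class $D$ satisfies
$$
\hom(A,A\otimes K_X)\le\hom(A,A(H))\le1+\hom(A,A(H)|_H)\le1+(H\cdot D)^2 .
$$
Hence $D^2\ge-2-(H\cdot D)^2$. A large multiple of $\omega_0$ minus $H$ is nef, and $H\cdot D\ge1$ unless $A$ is contracted. So we can choose $M$ such that $Q\ge0$ on all these sheaves that are not contracted. By the Hodge index theorem, for $\omega$ close to $\omega_0$ and all $\alpha>0$, the form $Q$ is negative definite on the kernel of the central charge.

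We show that every $\sigma_{\beta,\omega,\alpha}$-stable object $E$ in the heart that is not contracted has $Q(E)\ge0$. By openness of stability we may take $\beta,\omega$ rational, and we use induction on $\omega\cdot\ch_1^\beta(E)$. Suppose first that $E$ remains stable as $\alpha\to\infty$. Then it is a slope-stable torsion sheaf, a slope-semistable torsion-free sheaf, or an extension of a zero-dimensional sheaf by a shift of the latter \cite[Lemma~6.18]{MS}. The claim follows from the choice of $M$ and Bogomolov's inequality.

Otherwise $E$ becomes strictly semistable at some larger $\alpha$. Write $[E]=u+e$, where $e$ is the sum of the classes of the contracted stable factors. The other factors have $Q\ge0$ by induction, and they have the same phase, so $Q(u)\ge0$. The contracted factors $S$ are spherical and satisfy $Q(S,-)=-\chi(S,-)$. Since distinct stable objects of equal phase have no maps between them, $Q(u,e)\ge0$.

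Suppose that $\chi(S,E)>0$ for a contracted factor $S$. Since $\Hom(E,E)=\bC$, one of $\Hom(E,S)$ and $\Hom(S,E)$ vanishes. Accordingly, $T_SE$ or $T_S^{-1}E$ is semistable, with fewer copies of $S$ and with the same other factors. Its endomorphism ring and its value of $Q$ are unchanged. Repeating this, we may assume that $Q(E,e)\ge0$. Then
$$
Q(E)=Q(u)+Q(u,e)+Q(E,e)\ge0 .
$$

The contracted stable objects satisfy \eqref{eq:support}, because $\beta+i\omega_0\in\bD^\circ$. So the support constants of the $\sigma_{\beta,\omega}$ stay bounded, and the deformation theorem gives the limit. Its stable objects are stable for nearby ample $\omega$.
\end{proof}

\subsection{Extending a fixed point}

\begin{prop}\label{prop:extend}
Let $K_X\not\equiv0$, and let $G\subseteq\Aut(\Db(X))/\bZ[2]$ be a finite subgroup fixing a point $\tau\in\cS$. If $X$ is not elliptic, assume that $\Aut(\Db(X))$ is generated by $B$ and the standard autoequivalences. Then $G$ fixes a point of $\Stab(X)/\bC$.
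\end{prop}

\begin{proof}
After conjugating $G$, we have $\tau\in\overline U$, over some $\beta+i\omega$. Let $C_1,\dots,C_k$ be the curves of $\sZ$ orthogonal to $\omega$. Each $\Phi$ representing an element of $G$ satisfies $\Phi\tau=\tau\cdot\lambda$ with $\lambda\in\frac1{|G|}\bZ$, and it multiplies $e^{\beta+i\omega}$ by $e^{-i\pi\lambda}$.

\emph{Step 1: for $t\gg0$ there are fixed points $\tau_t\in\overline U$ over $\beta+i\omega_t$, with $\omega_t$ adapted and $\omega_t^2\to\infty$.}
If $X$ is elliptic with fiber $F$, take $\omega_t=\omega+tF$. Autoequivalences commute with $e^{K_X}$, hence with $e^{itF}$, and the central charge on $\sC$ does not depend on $t$. So $\tau_t$ is fixed. Some class $\omega-\sum a_jC_j$ with $a_j\ge0$ is relatively ample, so $\omega_t$ is adapted for large $t$.

If $X$ is not elliptic, then $\lambda\in\bZ$. After a shift, $\Phi$ fixes $[\cO_x]$ and $e^{\beta+i\omega}$, and hence $e^\beta$. On $\langle e^\beta,[\cO_x]\rangle^\perp\cong\mathrm{NS}(X)_\bR$ it acts as $\varpi f^*$, where $\varpi$ lies in the Weyl group of $\sZ$ and $f\in\Aut(X)$. Both $\omega$ and $f^*\omega=\varpi^{-1}\omega$ lie in the closed fundamental chamber. So they are equal, and $\varpi$ is a product of reflections in the $C_j$. It follows that $\Phi$ preserves the convex cone of adapted classes. Averaging gives an invariant adapted class $H$, and we put $\omega_t=tH$. The segment from $\omega$ to $tH$ lifts to a path of fixed points in $\overline U$.

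Fix a large $t$. Let $\sigma=\sigma_{\beta,\omega_t}$, with central charge $Z$ and $\alpha=\frac12(\omega_t^2-\chi(\cO_X))$. Primes will denote the data obtained by replacing $\omega_t$ with a nearby ample class.

\emph{Step 2: a $\tau_t$-stable object $A$ with $|Z(A)|\le1$ and phase $\phi\in\frac1{|G|}\bZ$ is $\sigma$-stable of phase $\phi$.}
Assume $0<\phi\le1$. Let $N$ be a nonzero torsion-free sheaf such that $N$ or $N[1]$ lies in the heart of $\sigma'$, with $|\im Z'(N)|\le2$. Bogomolov's inequality and the Hodge index theorem, applied to its slope-semistable factors, give
\begin{equation}\label{eq:large}
\re Z'(N)\ge\alpha/2 .
\end{equation}
Up to shift, $A$ is a $\tau'$-stable sheaf. A subobject of this sheaf in the tilted heart is itself a sheaf, and its torsion part is a subsheaf of $A$. By \eqref{eq:large}, its torsion-free quotient has smaller phase than $A$. So $A$ is $\sigma'$-semistable, and in the limit it is $\sigma$-semistable.

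Suppose that $A$ has a proper $\sigma$-stable factor $A_1$, so that $0<|Z(A_1)|<1$. We claim that $A_1\in\sC$.

Let $\phi=1$, and suppose $Q(A_1)\ge0$. Since $\ch_1^\beta\perp\omega_t$, we get $r\,\ch_2^\beta\le0$, hence $|Z(A_1)|\ge\alpha|r|$. So $r=0$, and then $c_1\equiv0$. This makes $Z(A_1)$ an integer, which is impossible. Therefore $A_1$ is contracted.

If $\phi<1$, then $X$ is elliptic: in the other case all curves of $\sZ$ except the $C_j$ have large $\omega_t$-degree. The object $A_1$ is $\sigma'$-stable, with phase bounded away from $0$ and $1$ independently of $t$. Apply \eqref{eq:large} to $H^{-1}(A_1)$ and to the torsion-free quotient of $H^0(A_1)$. Both must vanish, so $A_1$ is a torsion sheaf. As $\omega_t\cdot c_1(A_1)<1$, it is supported in fibers.

In both cases $A_1$ is a shifted $\sigma'$-stable sheaf in $\sC$. So it is $\tau'$-stable, and hence $\tau_t$-semistable of phase $\phi$. This holds for all the factors, which contradicts the stability of $A$.

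\emph{Step 3: $\Phi\sigma=\sigma\cdot\lambda$.}
The stability conditions $\sigma$ and $\sigma_1=(\Phi\sigma)\cdot(-\lambda)$ have the same central charge. Apply Step~2 to the images under $\Phi^{-1}$ of the $\tau_t$-stable factors of $\cO_x$. It shows that these factors are $\sigma_1$-stable of phase $1$. Thus $\cO_x$ is $\sigma_1$-semistable, with the same subobjects of phase $1$ as for $\tau_t$.

Deform $\sigma_1$ to a stability condition $\sigma_1'$ with central charge $Z'$. Every $\cO_x$ is $\tau'$-stable, so it is $\sigma_1'$-stable of phase $1$. On a surface, a stability condition with this property is determined by its central charge (\cite[\S10]{Bri08}, \cite[\S5]{Del}). Hence $\sigma_1'=\sigma'$, and $\sigma_1=\sigma$.
\end{proof}

\subsection{Affirmative answers}

By \cite[Lemma~2.3]{FL}, the first statement of Theorem~\ref{main} implies the second.

\begin{proof}[Proof of Theorem~\ref{main} for $A_2$-free surfaces]
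For K3 surfaces, combine Proposition~\ref{prop:preserve} with Theorem~\ref{thm:fixed}. For $K_X\not\equiv0$, apply Proposition~\ref{prop:extend} as well. Its hypothesis was verified in the proof of Proposition~\ref{prop:preserve}. Abelian surfaces are covered by \cite[Proposition~3.6]{FL}.

Let $X$ be Enriques or bielliptic, with canonical cover $\pi\colon\widetilde X\to X$. Every autoequivalence $\Phi$ has a lift $\widetilde\Phi$ with $\widetilde\Phi\pi^*\cong\pi^*\Phi$, unique up to deck transformations \cite{BrM}. The lifts of a finite group $G$ therefore form a finite group modulo $[2]$. By the cases already treated, it fixes an orbit $\widetilde\sigma\cdot\bC$. The deck transformations have finite order, so they fix $\widetilde\sigma$ itself. By \cite{MMS}, there is a stability condition on $X$ with central charge $\widetilde Z\circ\pi^*$, whose semistable objects are those with semistable pullback. Its $\bC$-orbit is fixed by $G$.
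\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k3}]
Every finite subgroup fixes a point of $\cS$. By \cite[Proposition~3.3]{FL}, the stabilizer of a point of $\cS$ maps isomorphically onto the stabilizer in $\Aut^+(\widetilde H(X,\bZ))$ of its image in $\bD^\circ$. This gives faithfulness and surjectivity.

For injectivity, we may assume that $G$ and $G'$ have the same image $H$. The fixed locus $\bD^H$ is a connected complex manifold meeting $\bD^\circ$, so $(\bD^\circ)^H$ is connected. Lifting a path in it, we find fixed points of $G$ and $G'$ over the same plane. They differ by a cohomologically trivial autoequivalence \cite[Theorem~1.1]{Bri08}, which conjugates $G$ to $G'$.
\end{proof}

\section{Surfaces of type $A$}\label{sec:typeA}

Let $X$ be of type $A$. The hyperplanes need no longer be orthogonal, and we reduce instead to the classical Nielsen problem.

By Uehara's theorems, every autoequivalence of $X$ that sends a point to a shifted point is a composition of standard ones and elements of $B$. See \cite{Ueh16} for the elliptic case and \cite{Ueh19} for the other. This replaces Corollary~\ref{cor:generation} in the proof of Proposition~\ref{prop:preserve}. The isomorphism $J\cong X$ needed there still holds, because $\Phi^{-1}\Psi$ induces a birational map of relatively minimal fibrations. So all autoequivalences preserve $\sC$ and $\cS$.

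\subsection{Teichm\"uller spaces}

Let $Y=\bigcup C_i$ be a connected component of the union of the $(-2)$-curves. It is a chain or a cycle with $n$ components. Let $\mathcal T_Y$ be the space of restrictions of points of $\cS$ to the objects supported on $Y$. Normalize $Z(\cO_x)=-1$, and define numbers $z_i$, up to a common translation, by
$$
z_i-z_{i-1}=Z(\cO_{C_i}(-1)).
$$
For a chain, they give $n+1$ distinct points of the cylinder $\bC/\bZ$. For a cycle, where $i\in\bZ$, they give $n$ distinct points of the torus $\bC/(\bZ+\bZ\,Z(\cO_Y))$. By Lemma~\ref{lem:chambers}, $\mathcal T_Y$ is a connected covering of the space of such tuples. Its universal cover is therefore the Teichm\"uller space of a sphere with $n+3$ marked points, or of a torus with $n$ marked points.

\begin{lemma}\label{lem:teich}
The space $\mathcal T_Y$ is simply connected.
\end{lemma}

\begin{proof}
Fix a point of $U$. Let $\gamma_{i,l}$ be the straight arc from $z_{i-1}$ with displacement $Z(\cO_{C_i}(l))$. Shrinking this arc and rotating it by $\pi$ crosses the wall \eqref{eq:wall}. So the half twist about $\gamma_{i,l}$ is a lift of $T_{\cO_{C_i}(l)}$ to Teichm\"uller space.

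For a chain, the lemma is the theorem of Ishii--Ueda--Uehara \cite{IUU} that the stability space of an $A_n$-resolution is simply connected. In particular, every relation among the spherical twists of a chain holds among the corresponding half twists.

Let $Y$ be a cycle. Cut a loop in $\mathcal T_Y$ at the walls. This expresses its deck transformation as a word $u$ in the half twists, such that the corresponding functor fixes the base point and acts trivially on the classes of objects supported on $Y$. Here any remaining translation of the chamber is absorbed by the products $T_{\cO_{C_i}(-1)}T_{\cO_{C_i}}\cong-\otimes\cO_X(C_i)$. The functor therefore fixes each of the stable objects $\cO_{C_i}(l)$.

Pass to the cyclic \'etale cover of a formal neighborhood of $Y$ of degree much larger than the length of $u$, and to the corresponding cover of the torus. Each twist lifts to the product of the commuting twists along its preimages. The lifted word sends a sheaf $\cO_{\widetilde C_i}(l)$ to an object whose pushforward is $\cO_{C_i}(l)$. That object is $\cO_{\widetilde C_i}(l)$ itself, since $u$ induces the trivial permutation of the $z_i$.

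Only the twists within distance bounded by the length of $u$ affect this sheaf or its arc. They form a word $u'$ supported on a chain. The functor $u'$ commutes with the twist along $\cO_{\widetilde C_i}(l)$. By the chain case, the mapping class $u'$ commutes with the corresponding half twist, so it fixes the lifted arc. Hence $u$ fixes the marked points and the isotopy class of every $\gamma_{i,l}$. These arcs fill the torus, so $u$ is trivial.
\end{proof}

\subsection{Affirmative answers}

\begin{proof}[Proof of Theorem~\ref{main} for surfaces of type $A$]
By Proposition~\ref{prop:extend}, it suffices to find a fixed point of $G$ in $\cS$.

The group $G$ permutes the finitely many components $Y$. The stabilizer $G_Y$ acts by isometries on the lattice of classes supported on $Y$. This lattice is an extension of a root lattice of type $A$ by its radical, which is spanned by $[\cO_x]$ and, for a cycle, $[\cO_Y]$. Such an isometry changes the $z_i$ by a permutation, a sign, translations by periods, and a change of basis of the periods. So it preserves the isomorphism class of the marked Riemann surface. By Lemma~\ref{lem:teich}, $G_Y$ thus acts on $\mathcal T_Y$ through a finite group of mapping classes. By Kerckhoff's theorem \cite{Ker}, it fixes a point $\tau_Y$.

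If $X$ is elliptic, these points must be given the same modulus $Z(\cO_F)$. The group $G$ acts on the upper half-plane of moduli through $\mathrm{PSL}(2,\bZ)$, and we choose a fixed modulus. If $G_Y$ acts nontrivially on the half-plane, then $\tau_Y$ already has this modulus. Otherwise $G_Y$ fixes $\tau_Y$ up to shifts. It then fixes the whole $\widetilde{\mathrm{GL}}{}^+(2,\bR)$-orbit modulo $\bC$, and we can adjust the modulus. Choose $\tau_Y$ in this way for one $Y$ in each $G$-orbit, and transport it to the others.

The classes of the curves in different components $Y$ are independent, apart from the common fiber class. So some $\beta+i\omega\in\bD$ induces the central charges of all the $\tau_Y$, and the chosen modulus. The group $G$ acts on $Z_{\beta,\omega}|_{\sC}$ by a character. Project $e^{\beta+i\omega}$ onto the eigenspace of this character to get a vector $\Omega$ with the same restriction to $\sC$.

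If the character has a non-real value, then $\Omega^2=0$. Otherwise $[\cO_x]$ lies in the same eigenspace, and adding a multiple of it achieves $\Omega^2=0$. So $\Omega=e^{\beta'+i\omega'}$. In the non-elliptic case, $\omega'$ is an average of classes in the positive cone. In the elliptic case $\omega'\cdot F>0$, and we multiply $\Omega$ by $e^{itF}$ with $t\gg0$. In both cases we obtain a $G$-fixed point of $\bD$.

Twists on different components commute, so by Lemma~\ref{lem:chambers} this point and the $\tau_Y$ determine a point of $\cS$. It is fixed by $G$.
\end{proof}

\end{document}
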